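\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Terms}{\mathcal{T}(\mathcal{F},\mathcal{V})}
\newcommand{\Su}{\cS^\sharp_\uparrow}
\newcommand{\Sd}{\cS^\sharp_\downarrow}
\newcommand{\Wu}{\cW^\sharp_\uparrow}
\newcommand{\Wd}{\cW^\sharp_\downarrow}
\newcommand{\Pu}{\cP_\uparrow}
\newcommand{\Pd}{\cP_\downarrow}
\newcommand{\hu}{h_\uparrow}
\newcommand{\hd}{h_\downarrow}
\newcommand{\com}{\m{com}}
\newcommand{\sep}{\m{sep}}
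\newcommand{\cost}{\m{cost}}
\newcommand{\cc}{\m{cp}}
\newcommand{\prob}[4]{\langle #1 \,/\, #2,\ #3,\ #4\rangle}
\newcommand{\judge}[2]{{\vdash}\ #1 \colon #2}
\newcommand{\qto}{\mathrel{\smash{\xrightarrow{\cQ}}}}

\title{Dependency Graph Decomposition without Derivation Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short soundness proof for \emph{dependency graph
decomposition}, the technique of Avanzini and Moser that bounds the complexity
of a dependency pair problem by the product of the complexities of two
sub-problems. We state the product bound in a form that serves as its own
induction hypothesis. A single induction over rewrite sequences then replaces
derivation trees, chains and predecessor estimation. The proof covers strict
and weak rules, strict and weak dependency pairs, and every $\cQ$-restricted
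strategy, including full and innermost rewriting. The inequality it
establishes is sharp.
\end{abstract}

\section{Introduction}\label{s:intro}

The cost of computing with a term rewrite system (TRS for short) is commonly
taken to be the number of rewrite steps. Its maximum over all terms of bounded
size is the \emph{derivational complexity} of Hofbauer and
Lautemann~\cite{HL89}. Its maximum over functions applied to data is the
\emph{runtime complexity} of Hirokawa and Moser~\cite{HM08}.

Many techniques for runtime complexity start from \emph{weak dependency
pairs}~\cite{HM08} or \emph{dependency tuples}~\cite{NEG11}. Avanzini and
Moser~\cite{AM13} placed both in a common framework and added \emph{dependency
graph decomposition}. This technique splits the dependency pairs into an upper
and a lower part. If the resulting sub-problems have complexities $O(f)$ and
$O(g)$, then the given problem has complexity $O(f\cdot g)$. Related product
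bounds, which multiply the number of entries into a subprogram by a bound for
one visit, are used by Brockschmidt et al.~\cite{BEFFG16} for integer programs,
by Winkler and Moser~\cite{WM20} for logically constrained rewriting, and by
Lommen and Giesl~\cite{LG25} for recursive integer programs.

The soundness proof in~\cite[Theorem~35]{AM13} has four stages. Derivations are
represented by labelled hypertrees, called \emph{derivation trees}, and this
representation is shown to preserve complexity (Lemma~17 there). \emph{Chains}
in such trees are related to paths in the dependency graph (Lemma~27). The
occurrences of a pair in a tree are counted in terms of those of its
predecessors (Lemma~28). Finally a tree is cut into two layers, the subtrees of
the lower layer are counted, and each of them is extended to a new tree for the
starting term. To our knowledge, the published versions~\cite{AM13b,AM16} also
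argue by derivation trees, and no simpler proof has appeared. Our numbered
references are to the preprint~\cite{AM13}.

We contribute the following.
\begin{enumerate}
\item We prove the theorem directly from the definitions, by one induction on
  the length of a derivation (Lemma~\ref{l:product}). The key is that when an
  upper pair replaces a term by several calls, the upper height of the term
  bounds the \emph{sum} of the upper heights of the calls, while its lower
  height bounds the \emph{maximum} of their lower heights. The product of the
  two heights therefore bounds the sum of the corresponding products. Thus it
  suffices to inspect the first dependency pair of a derivation.
\item The induction yields an explicit inequality between the three complexity
  functions (Theorem~\ref{t:dgd}), and the underlying bound on heights is
  attained exactly (Example~\ref{e:sharp}).
\end{enumerate}
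The theorem and the framework are due to Avanzini and Moser. So are the
observation that arguments of compound symbols are rewritten independently, and
the idea of reaching lower calls by separated pairs. Charging work to a
preceding strict step also occurs in their proof, and goes back to
\emph{knowledge propagation}~\cite{NEG11}. Our way of charging is in the spirit
of amortised analysis~\cite{T85}. What we add is the inductive formulation.

Sections~\ref{s:prel} and~\ref{s:framework} fix notation and recall the part of
the framework that is needed to state the theorem. Section~\ref{s:dp} treats
dependency pairs, Section~\ref{s:dgd} contains the proof, and
Section~\ref{s:conclusion} concludes.

\section{Preliminaries}\label{s:prel}

For the basic notions of rewriting see~\cite{BN98}. Let $\Terms$ be the set of
terms over a signature $\mathcal{F}$ and variables $\mathcal{V}$, and let $|t|$
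be the size of $t$. Each symbol of $\mathcal{F}$ is either \emph{defined} or a
\emph{constructor}. A term is \emph{basic} if its root is defined and no
defined symbol occurs below the root. All TRSs are finite. In a rule $l\to r$,
the term $l$ is not a variable and contains all variables of $r$.

Given TRSs $\cQ$ and $\cR$, we write $C[l\sigma]\qto_{\cR}C[r\sigma]$ if
$l\to r\in\cR$ and all arguments of the redex $l\sigma$ are normal forms of
$\cQ$. Full rewriting is the case $\cQ=\varnothing$, and innermost rewriting is
the case $\cQ=\cR$. Whether $\cQ$ permits a step depends only on the redex, and
not on the context $C$ or the right-hand side $r$.

We calculate in $\N\cup\{\infty\}$, with $\sup\varnothing=0$ and
$0\cdot\infty=0$. Sums and products are then monotone, and the distributive law
holds. The value $\infty$ plays the role of ``undefined'' in~\cite{AM13}.

\section{The Combination Framework}\label{s:framework}

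\begin{definition}[Complexity Problem, Cost, Height]\mbox{}
\begin{enumerate}
\item A \emph{complexity problem} $\cP=\prob{\cS}{\cW}{\cQ}{\cT}$ is given by
  TRSs $\cS$ of \emph{strict} and $\cW$ of \emph{weak} rules, a TRS $\cQ$, and
  a set $\cT$ of \emph{starting terms}.
\item A \emph{$\cP$-derivation} $D$ is a finite sequence of consecutive
  $\qto_{\cS\cup\cW}$ steps, each recorded with its rule and position. The
  number of steps that use a strict rule is denoted by $\cost(D)$.
\item The \emph{height} of a term $t$ and the \emph{complexity} of $\cP$ are
  \begin{align*}
    h_{\cP}(t) &:= \sup\{\cost(D)\mid D\text{ is a $\cP$-derivation from }t\},\\
    \cc_{\cP}(n) &:= \sup\{h_{\cP}(t)\mid t\in\cT,\ |t|\leqslant n\}.
  \end{align*}
\end{enumerate}
\end{definition}

A step of $\cS$ relative to $\cW$ is one strict step surrounded by weak steps.
Hence $h_{\cP}$ is the derivation height for relative rewriting used
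in~\cite{AM13}.

\begin{definition}[Judgement, Processor]
For $f\colon\N\to\N$, the \emph{judgement} $\judge{\cP}{f}$ is \emph{valid} if
$\cc_{\cP}$ is finite everywhere and lies in $O(f)$. A \emph{processor} is an
inference rule on judgements. It is \emph{sound} if its conclusion is valid
whenever its premises are.
\end{definition}

\section{Dependency Pairs for Complexity Analysis}\label{s:dp}

We extend the signature by a \emph{marked} copy $\m{f}^\sharp$ of every defined
symbol $\m{f}$, and by a \emph{compound symbol} $\m{c}_k$ of every arity $k$.
For $t\in\Terms$, the term $t^\sharp$ results from marking the root of $t$ if
that root is defined; otherwise $t^\sharp=t$. A \emph{call} is a term of the
form $t$ or $t^\sharp$ with $t\in\Terms$. We let $\com(t_1,\dots,t_k)$ stand
for $t_1$ if $k=1$, and for $\m{c}_k(t_1,\dots,t_k)$ if $k\neq1$.

\begin{definition}[Dependency Pair, DP Problem, Dependency Graph]\mbox{}
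\begin{enumerate}
\item A \emph{dependency pair} (\emph{pair} for short) is a rule
  $l\to\com(r_1,\dots,r_k)$, where $l,r_1,\dots,r_k$ are calls and the root of
  $l$ is marked.\footnote{The marked root is implicit in~\cite{AM13}, and the
  theorem needs it. If $\m{a}\to\m{b}$, for constructors $\m{a}$ and $\m{b}$,
  were admitted as a weak lower pair, it would form a loop with the strict
  upper pair $\m{f}^\sharp(\m{b})\to\m{f}^\sharp(\m{a})$. Yet the dependency
  graph would have no arrows, and both sub-problems would have constant
  complexity.}
  Rules over $\Terms$ are called \emph{ordinary}.
\item A \emph{DP problem} has the form
  $\prob{\cS^\sharp\cup\cS}{\cW^\sharp\cup\cW}{\cQ}{\cT^\sharp}$. Here
  $\cS^\sharp$ and $\cW^\sharp$ consist of pairs, $\cS$ and $\cW$ of ordinary
  rules, and $\cT^\sharp$ of marked basic terms.
\item Its \emph{dependency graph} has the nodes $\cS^\sharp\cup\cW^\sharp$. A
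  pair with left-hand side $l'$ is a \emph{successor} of
  $l\to\com(r_1,\dots,r_k)$ if $r_i\sigma\qto^{*}_{\cS\cup\cW}l'\tau$ for some
  $i$ and some substitutions $\sigma,\tau\colon\mathcal{V}\to\Terms$.
\end{enumerate}
\end{definition}

\begin{example}\label{e:rev}
Let $\cR$ be the following TRS for reversing a list.
\begin{align*}
  \m{app}(\m{nil},z)&\to z, & \m{app}(x:y,z)&\to x:\m{app}(y,z),\\
  \m{rev}(\m{nil})&\to\m{nil}, & \m{rev}(x:y)&\to\m{app}(\m{rev}(y),x:\m{nil}).
\end{align*}
Its recursive rules give rise to the pairs
\begin{align*}
  \rho_1\colon\ \m{rev}^\sharp(x:y)&\to
    \m{c}_2(\m{app}^\sharp(\m{rev}(y),x:\m{nil}),\m{rev}^\sharp(y)),\\
  \rho_2\colon\ \m{app}^\sharp(x:y,z)&\to\m{app}^\sharp(y,z).
\end{align*}
Let $\cP_{\m{rev}}:=\prob{\{\rho_1,\rho_2\}}{\cR}{\cR}{\cT^\sharp}$, where
$\cT^\sharp$ contains all marked basic terms. Both pairs are successors of
$\rho_1$, and the only successor of $\rho_2$ is $\rho_2$.
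\end{example}

We need two elementary facts, one for joining derivations and one for splitting
them.

\begin{lemma}\label{l:join}
If a $\cP$-derivation of cost $c$ leads from $t$ to $\com(t_1,\dots,t_k)$, then
$c+\sum_{i}h_{\cP}(t_i)\leqslant h_{\cP}(t)$.
\end{lemma}
\begin{proof}
Continue the derivation with arbitrary derivations from $t_1,\dots,t_k$, one
after the other, and take suprema.
\end{proof}

We say that a derivation \emph{opens with} the pair $\rho$ if $\rho$ is the
first pair it applies, possibly after some ordinary steps. A derivation that
uses only ordinary rules opens with no pair.

\begin{lemma}\label{l:split}
In a DP problem, let $D$ be a derivation from a call $t$ that opens with
$\rho\colon l\to\com(r_1,\dots,r_k)$. Then $D$ consists of a prefix
\begin{equation}\label{eq:prefix}\tag{$\ast$}
  t\qto^{*}_{\cS\cup\cW}l\sigma\qto_{\{\rho\}}\com(t_1,\dots,t_k),
\end{equation}
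where each $t_i=r_i\sigma$ is a call, followed by an interleaving of
derivations $D_i$ from $t_i$ $(i=1,\dots,k)$. If $D_i$ opens with a pair, then
this pair is a successor of $\rho$.
\end{lemma}
\begin{proof}
Ordinary rules rewrite calls to calls, and only the root of a call can be
marked. So $\rho$ is applied at the root, $\sigma$ can be taken to have values
in $\Terms$, and the $t_i$ are calls. No left-hand side has a compound root, so
every later step takes place in one of the $k$ components. If $D_i$ opens with
a pair whose left-hand side is $l'$, the same reasoning shows that $D_i$ begins
with $r_i\sigma\qto^{*}_{\cS\cup\cW}l'\tau$. This is the definition of a
successor.
\end{proof}

\section{Dependency Graph Decomposition}\label{s:dgd}

In this section, let
\[
  \cP=\prob{\Su\cup\Sd\cup\cS}{\Wu\cup\Wd\cup\cW}{\cQ}{\cT^\sharp}
\]
be a DP problem whose pairs are partitioned into the four sets shown. The pairs
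in $\Su\cup\Wu$ are called \emph{upper}, and those in $\Sd\cup\Wd$ are called
\emph{lower}. We require that
\begin{enumerate}
\item[(A)] every successor of a lower pair is lower, and
\item[(B)] every upper pair that has a lower successor is strict.
\end{enumerate}
For a set of pairs $\cR^\sharp$, the set $\sep(\cR^\sharp)$ of \emph{separated
pairs} contains the rules $l\to r_1,\dots,l\to r_k$ for each
$l\to\com(r_1,\dots,r_k)\in\cR^\sharp$. The two sub-problems are
\begin{align*}
  \Pu&:=\prob{\Su\cup\cS}{\Wu\cup\cW}{\cQ}{\cT^\sharp},\\
  \Pd&:=\prob{\Sd\cup\cS}{\Wd\cup\sep(\Su\cup\Wu)\cup\cW}{\cQ}{\cT^\sharp}.
\end{align*}
We write $\hu$ and $\hd$ for their height functions. Let $K\in\N$ be least such
that $k\leqslant K$ for all $l\to\com(r_1,\dots,r_k)\in\Su$.

\begin{lemma}\label{l:product}
Let $D$ be a $\cP$-derivation from a call $t$.
\begin{enumerate}
\item If $D$ does not open with an upper pair, then $\cost(D)\leqslant\hd(t)$.
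\item If $D$ does not open with a lower pair, then
  $\cost(D)\leqslant\hu(t)\cdot(1+K\,\hd(t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of steps of $D$, strict or weak. If $D$ applies
no pair, then it is a derivation of the same cost in both sub-problems, and
both claims hold. Otherwise $D$ opens with a pair $\rho$. Split $D$ as in
Lemma~\ref{l:split}, and let $c$ be the cost of the prefix~\eqref{eq:prefix}.
Then $\cost(D)=c+\sum_i\cost(D_i)$, and the induction hypothesis applies to
every $D_i$.

Suppose $\rho$ is lower, so that only claim~1 needs proof. By~(A), no $D_i$
opens with an upper pair. The prefix is a $\Pd$-derivation of cost $c$, so
claim~1 for the $D_i$ and Lemma~\ref{l:join} give
\[
  \cost(D)\leqslant c+\sum_i\hd(t_i)\leqslant\hd(t).
\]

Suppose $\rho$ is upper, so that only claim~2 needs proof. Put $d:=\hd(t)$.
Using the separated pair $l\to r_i$ for the last step of the prefix gives a
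$\Pd$-derivation from $t$ to $t_i$. Hence $\hd(t_i)\leqslant d$ for all $i$. At
most $Kc$ of the $D_i$ open with a lower pair: if one does, then $\rho$ is
strict by~(B), so $c\geqslant1$ and $k\leqslant K$. Apply claim~1 to these
$D_i$ and claim~2 to the others. This gives
\begin{align*}
  \cost(D)&\leqslant c+Kc\cdot d+\sum_i\hu(t_i)\cdot(1+Kd)\\
  &=\Bigl(c+\sum_i\hu(t_i)\Bigr)\cdot(1+Kd)
  \ \leqslant\ \hu(t)\cdot(1+Kd).
\end{align*}
The last step is Lemma~\ref{l:join}, as the prefix is a $\Pu$-derivation of
cost $c$.
\end{proof}

\begin{theorem}[Dependency Graph Decomposition~\cite{AM13}]\label{t:dgd}
Suppose (A) and (B) hold. Then for all $n\in\N$,
\begin{equation}\label{eq:main}\tag{\dag}
  \cc_{\cP}(n)\leqslant
  \max\bigl\{\cc_{\Pd}(n),\ \cc_{\Pu}(n)\cdot(1+K\,\cc_{\Pd}(n))\bigr\}.
\end{equation}
In particular, for bounding functions $f$ and $g$ that are eventually positive,
we obtain the sound processor
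\[
  \frac{\judge{\Pu}{f}\qquad\judge{\Pd}{g}}{\judge{\cP}{f\cdot g}}
  \ \ \textup{\textsf{DG decomposition}}.
\]
\end{theorem}
\begin{proof}
Starting terms are calls, and at least one claim of Lemma~\ref{l:product}
applies to every derivation from a call. This proves~\eqref{eq:main}. If the
premises are valid, then $\cc_{\cP}$ is therefore finite everywhere and lies in
$O(g+f+f\cdot g)=O(f\cdot g)$.
\end{proof}

We compare the hypotheses with those of~\cite[Theorem~35]{AM13}. Condition~(A)
is the same. In place of~(B), all predecessors of lower pairs are there
required to lie in $\Su$. This implies~(B), whether it is read literally or, as
the accompanying example suggests, as referring only to predecessors outside
the lower part.\footnote{If a pair is listed as both strict and weak, first
drop its weak copy. This preserves $\cc_{\cP}$ and only removes rules from the
sub-problems. The hypotheses printed in~\cite{AM13} survive, because under them
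a lower pair with a successor lies in $\Su$ and thus ceases to be lower.}
Positivity of the bounding functions is used tacitly in the final calculation
of the original proof, and it cannot be omitted. Indeed, if there are no lower
pairs and $\cS=\varnothing$, then $\Pu=\cP$ and $\judge{\Pd}{0}$ is valid. We
claim no novelty for these two adjustments, which as far as we recall are also
made in~\cite{AM16}. Inequality~\eqref{eq:main} does not depend on positivity.

\begin{example}[Example~\ref{e:rev} continued]
Take $\rho_1$ to be upper and $\rho_2$ to be lower. Then (A) and (B) hold. The
upper problem has linear complexity, since each $\rho_1$ step shortens the
argument of the only occurrence of $\m{rev}^\sharp$. The lower problem has the
strict pair $\rho_2$ and, besides $\cR$, the weak rules
\[
  \m{rev}^\sharp(x:y)\to\m{app}^\sharp(\m{rev}(y),x:\m{nil}),\qquad
  \m{rev}^\sharp(x:y)\to\m{rev}^\sharp(y).
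\]
Interpret $\m{nil}$ by $0$, $x:y$ by $y+1$, $\m{app}$ by addition, and each of
$\m{rev}$, $\m{rev}^\sharp$, $\m{app}^\sharp$ by its first argument. No step
increases the value of a term. Every $\rho_2$ step occurs at the root and
decreases it. So the lower problem has linear complexity too, and
Theorem~\ref{t:dgd} yields $\judge{\cP_{\m{rev}}}{n^2}$.
\end{example}

Our last example shows that the product bound is attained, and that (B) is
needed.

\begin{example}\label{e:sharp}
Let $\cQ=\cS=\cW=\varnothing$ and $K\geqslant1$. Consider the pairs
\begin{align*}
  \m{loop}^\sharp(\m{s}(x),y)&\to
    \m{c}_2(\m{loop}^\sharp(x,y),\m{fork}^\sharp(y))&&\text{(weak, upper)},\\
  \m{fork}^\sharp(y)&\to
    \com(\m{count}^\sharp(y),\dots,\m{count}^\sharp(y))&&\text{(strict, upper)},\\
  \m{count}^\sharp(\m{s}(y))&\to\m{count}^\sharp(y)&&\text{(strict, lower)},
\end{align*}
where the second right-hand side has $K$ components. For
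$t=\m{loop}^\sharp(\m{s}^a(0),\m{s}^b(0))$ with $a\geqslant1$ we have
$\hu(t)=a$, $\hd(t)=b$ and $h_{\cP}(t)=a(1+Kb)$. Thus the second bound of
Lemma~\ref{l:product} is attained. If the second pair is made weak, then (B)
fails. The sub-problems then have constant and linear complexity, whereas
$h_{\cP}(t)=Kab$ grows quadratically in $|t|$ for $a=b$.
\end{example}

\section{Conclusion}\label{s:conclusion}

We have derived the soundness of dependency graph decomposition from a single
induction over rewrite sequences. Each of the two side conditions on the
dependency graph enters exactly once, and only direct successors are ever
considered. Since the argument needs no representation of derivations beyond
rewriting itself, it may be a convenient starting point for formalising the
processor in a proof assistant.

\end{document}
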